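# Skeleton ranks and nearly linear complexity of strong recursive skeletonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear complexity of strong recursive skeletonization has so far rested on the assumption that the fill-in created by elimination stays compressible. We prove bounds on the ranks of this fill-in for symmetric positive definite matrices such that the matrix and its inverse have low-rank far-field blocks. For planar and surface problems on a quadtree that is skeletonized at every third level, a 13-colour elimination order with graded tolerances gives skeletons that grow at most linearly with the level. On sufficiently wide trees, every order and a single tolerance give nearly linear cost in two dimensions and cost $N^{1+\gamma}$, up to logarithms, in three. The results apply to the single-layer operator on polyhedra and to the integral fractional Laplacian.

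## 1 Introduction

Fast direct solvers for integral equations use the low numerical rank of matrix blocks that belong to separated regions. Recursive skeletonization [MR05, HG12] compresses all interactions of a box, including those with its neighbours. It costs $O(N^{3/2})$ operations for $N$ unknowns in a planar region or on a surface, and $O(N^2)$ in a volume. Strong recursive skeletonization (RS-S) [MHDY17] compresses only the far field and shows linear cost in experiments. Its relatives include the inverse fast multipole method [AD14, CPD17] and the solvers of [SO18, SGOR23, YM23]; see the survey [MO25].

In RS-S, eliminating unknowns in one box couples its neighbours with each other, and some of these neighbours are far from each other. Later steps must therefore compress blocks that contain fill-in, to which multipole estimates do not apply. The complexity analysis in [MHDY17, Section 3.3.4] assumes that these blocks nevertheless have small rank, and recent work retains such an assumption [LCDL26]. The schemes of [HY16, CMZ15] rest on similar ones. Two kinds of rigorous results are known nearby.

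- Inverses and triangular factors of many Galerkin matrices have hierarchically low-rank approximants [BH03, Beb07, GKL09, FMP16, KM19].
- Incomplete Cholesky factorization with a prescribed pattern is provably efficient for Green's matrices of elliptic differential operators [SSO21].

Neither controls the ranks in RS-S, where the subspaces to be eliminated are chosen adaptively and depend on all earlier fill-in. To our knowledge, no bound on these ranks that gives nearly linear cost has been proved.

We prove two such bounds for trees in which each box has $m^d$ children. Our only rank hypothesis is that the far-field blocks of $A$ and $A^{-1}$ have numerical rank at most $r$. Theorem 2.4 shows, for $d=2$ and $m\ge7$, that the skeletons on level $\ell$ have size $O(r\ell+n_0)$, where $n_0$ is the leaf size. Its proof rests on the estimate
$$
k(B)\le 2\sum_{b\in\mathcal X}k(b)+C(r\ell+n_0) \tag{1.1}
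$$
for the skeleton size $k(B)$ of a box $B$. Here $\mathcal X$ is the set of earlier boxes met by certain lines around $B$. We construct an order in which all boxes of $\mathcal X$ on lower levels are free of fill-in, so that nothing accumulates from level to level. Theorem 2.5 treats every order and every dimension, at the price of a large fixed $m$.

**The case $m=2$, in which every level of the quadtree or octree is skeletonized, remains open.** We work in exact arithmetic on uniform trees, and our constants are very large. The tolerances must be quasi-polynomially small in $N$, which costs logarithmic factors in the applications.

Section 2 states the algorithm and the results. Section 3 proves the error and cost estimates, and Sections 4 and 5 prove the two rank bounds. Section 6 verifies the hypotheses for two model problems.

We write $|\cdot|$ for the maximum norm on $\mathbb R^d$, with respect to which distances and balls are taken, and $\|\cdot\|$ for the Euclidean and spectral norms. Vectors on a subset of the indices are extended by zero. The number of singular values of $X$ that exceed $\eta$ is $\operatorname{rk}_\eta X$. We use throughout that
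$$
\operatorname{rk}_{\eta+\eta'}(X+X')\le \operatorname{rk}_\eta X+\operatorname{rk}_{\eta'}X',\qquad \operatorname{rk}_{\|U\|\|V\|\eta}(UXV)\le\operatorname{rk}_\eta X .
$$
Unless stated otherwise, constants $C$ and exponents $c$ depend only on $d$ and $m$ and may change from line to line.

## 2 Main results

### 2.1 The model problem

Fix integers $d,m,L\ge2$ and put $h_\ell:=m^{\ell-L}$. A *box* of level $\ell\in\{0,\dots,L\}$ is a cube $h_\ell(z+[0,1)^d)$ with $z\in\mathbb Z^d$. Boxes of level $0$ are *leaves*. The choice $m=2^p$ amounts to using every $p$-th level of the quadtree or octree.

The *distance* of two boxes of the same level is $|z-z'|$, and they are *adjacent* if it equals $1$. We write $\operatorname{far}(B)$ and $\operatorname{far}_3(B)$ for the unions of the boxes at distance at least $2$ and at least $3$ from $B$.

Let $A\in\mathbb R^{I\times I}$ be symmetric positive definite, with $\#I=N$. Each $i\in I$ carries a point $x_i\in[0,1)^d$. A subset of $\mathbb R^d$ also stands for the set of indices whose points it contains.

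**Assumption 2.1.** There are $n_0\in\mathbb N$, $r\in\mathbb N_0$, $\delta>0$ and $\Lambda\ge(2N^2)^L$ with the following properties.

- **(H1)** We have $m^{dL}\le N$ and $\|A\|,\|A^{-1}\|\le\Lambda$. Each leaf contains at most $n_0$ indices.
- **(H2)** Every box $B$ satisfies $\operatorname{rk}_\delta A(\operatorname{far}(B),B)\le r$ and $\operatorname{rk}_\delta A^{-1}(\operatorname{far}(B),B)\le r$.
- **(H3)** For every box $B$ we are given a *proxy matrix* $P_B\in\mathbb R^{r\times B}$ with $\|P_B\|\le\Lambda$ and
$$\|A(\operatorname{far}_3(B),B)v\|\le\Lambda\|P_Bv\|+\delta\|v\|\quad\text{for all }v\in\mathbb R^B .$$

Entries of $A$ and $P_B$ are available at unit cost. The algorithm does not use $A^{-1}$.

### 2.2 The algorithm

Let $M$ be a matrix with column set $\beta\subseteq I$. An *interpolative decomposition* of $M$ with tolerance $\varepsilon$ is a splitting $\beta=s\,\dot\cup\,\rho$ with $\#s=\operatorname{rk}_\varepsilon M$, together with $T\in\mathbb R^{s\times\rho}$, such that $R:=\binom{-T}{\mathrm{Id}}$ satisfies
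$$
\|T\|\le N^2,\qquad \|MR\|\le N^2\varepsilon,\qquad (\mathrm{Id}\ \ T)=FM\ \text{ for some $F$ with }\|F\|\le N^2/\varepsilon. \tag{2.1}
$$
Such a decomposition is obtained from the strong rank-revealing QR factorization of [GE96]. With $n=\#\beta$, $k=\#s$ and a parameter $f$, that factorization has the following properties:

- the entries of $T=R_{11}^{-1}R_{12}$ are bounded by $f$;
- $\|R_{11}^{-1}\|^{-1}$ and $\|R_{22}\|$ agree with the $k$-th and $(k+1)$-st singular values of $M$ up to the factor $(1+f^2k(n-k))^{1/2}$.

For $f=\sqrt n$ this gives (2.1), at cubic cost in the size of $M$.

**Algorithm 2.2** (RS-S, [MHDY17]). Initially all indices are active and $S:=A$. For $\ell=1,\dots,L-1$, perform the following *step* for each nonempty box $B$ of level $\ell$, in a prescribed order and with a prescribed tolerance.

1. Let $\beta$, $\nu$ and $o$ be the active indices in $B$, in the boxes at distance at most $1$ from $B$, and in the boxes at distance $2$, respectively.
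2. Compute an interpolative decomposition of $M:=\binom{S(o,\beta)}{P_B(:,\beta)}$. Call $s$ the *skeleton* of $B$ and put $k(B):=\#s$.
3. With $D:=R^\top S(\beta,\beta)R$, subtract $S(\nu,\beta)RD^{-1}R^\top S(\beta,\nu)$ from $S(\nu,\nu)$.
4. Deactivate the indices $\rho$ and delete their rows and columns from $S$.

Finally, compute the Cholesky factorization of the remaining matrix.

We write $k_\ell$ for the largest skeleton size on level $\ell\ge1$, and put $k_0:=n_0$.

**Proposition 2.3.** Let Assumption 2.1 hold, and let all tolerances lie in $[\delta,\varepsilon]$ with $\varepsilon\le\Lambda^{-7}$. Then all pivots $D$ are positive definite, and Algorithm 2.2 factorizes a positive definite matrix $\widetilde A$ with $\|A-\widetilde A\|\le\Lambda^5\varepsilon$. The number of operations is at most
$$
CN\sum_{\ell=0}^{L-1}m^{-d\ell}(k_\ell+r)^3 .
$$
The memory and the cost of applying $\widetilde A^{-1}$ obey the same bound with exponent $2$ in place of $3$.

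### 2.3 Rank bounds in two dimensions

Let $d=2$, $m\ge7$ and $q:=\lfloor(m-1)/2\rfloor$. Then $q\ge3$ and $m-1-q\ge3$. A box has a position $(p_1,p_2)\in\{0,\dots,m-1\}^2$ in its parent, and its *depths* are $\min\{p_i,m-1-p_i\}$ for $i=1,2$. There are three types of boxes.

- A *corner box* has both depths at most $1$. It *belongs to* the nearest vertex of its parent.
- A *rim box* has one depth $0$ and is not a corner box. It *belongs to* the edge of its parent that it touches.
- All other boxes are *inner boxes*.

We assign a *class* to every box, empty or not, from level $L$ downwards. On level $L$, use four classes according to the parities of the two components of $z$. Suppose that level $\ell+1$ has been treated. Each edge of its grid is shared by two boxes of different class. The *gate* of the edge is the rim box that belongs to it, has position $q$ along it, and lies in the box of higher class. The classes on level $\ell$ are:

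| Boxes | Classes (by parity of $z$, except for gates) |
|---|---|
| gates | 1 |
| corner boxes | 2–5 |
| other rim boxes | 6–9 |
| inner boxes | 10–13 |

The neighbours of a gate are inner boxes or rim boxes of the same edge. Hence gates are never adjacent, and adjacent boxes always have different classes.

In the *gate order*, each level is processed by increasing class, in any order within a class. This divides the algorithm into *stages* $j=1,\dots,13(L-1)$.

**Theorem 2.4.** Let $d=2$ and $m\ge7$. There are $c_0$ and $C$, depending only on $m$, with the following property. Let Assumption 2.1 hold and use the gate order. In stage $j$, use the tolerance $\varepsilon_j:=\Lambda^{c_0j}\delta$, and suppose that $\varepsilon_{13(L-1)}\le\Lambda^{-7}$. Then
$$
k_\ell\le C(r\ell+n_0)\qquad\text{for all }\ell .
$$

### 2.4 Arbitrary orders and higher dimensions

**Theorem 2.5.** Let $d\ge2$ and $m\ge16$. There are $c_0\ge7$, depending only on $d$ and $m$, and $C_d$, depending only on $d$, with the following property. Let Assumption 2.1 hold. Use any order on each level and a single tolerance $\varepsilon$ with $\delta^{1/3}\le\varepsilon\le\Lambda^{-c_0}$. Then
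$$
k_{\ell+1}\le160\,d(d-1)\,m^{d-2}k_\ell+C_d\,m^dr. \tag{2.2}
$$

**Remark 2.6.** The factor $m^{d-2}$ in (2.2) cannot be lowered, even for $r=0$. Let $B'$ be an interior box of level $1$. Place unknowns $u_0,\dots,u_{m+1}$ in a horizontal line of leaves, with $u_1,\dots,u_m$ in the top layer of $B'$. Place $v_i$ in the leaf above $u_i$. Consider the quadratic form
$$\sum_{i=0}^{m+1} u_i^2+\sum_{i=0}^m(v_i-u_i+u_{i+1})^2 .$$
Its matrix and the inverse couple only equal or adjacent leaves. Take $m^{d-2}n_0$ independent copies along the top face of $B'$, and let $A$ be the identity on all other unknowns.

If $B'$ is processed first, it is eliminated completely. This couples $u_0$ with $u_{m+1}$ through the nonzero corner entry of $\operatorname{tridiag}(-1,3,-1)^{-1}$. If the box containing $u_0$ is processed next and $\varepsilon$ is small, its skeleton has at least $m^{d-2}n_0$ indices. ∎

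**Corollary 2.7.** Put $\bar r:=r+n_0$.

1. In the setting of Theorem 2.4, the factorization takes $O(N\bar r^3)$ operations.
2. In the setting of Theorem 2.5, let $0<\gamma<1/2$ and $m^\gamma\ge160\,d(d-1)$. The factorization takes $O(N\bar r^3)$ operations for $d=2$ and $O(N^{1+\gamma}\bar r^3)$ operations for $d=3$.

In all these cases, the memory and the cost of a solve are $O(N\bar r^2)$.

## 3 Proof of Proposition 2.3 and Corollary 2.7

### 3.1 The backward error

Number the steps $t=1,2,\dots$; there are at most $N$ of them. Step $t$ has the box $B_t$ and the matrices $R_t$ and $D_t$. After it, the active set is $\mathcal A_t$ and the current matrix is $S_t$. Let $\varepsilon^{(t)}$ be the largest tolerance used so far, with $\varepsilon^{(0)}:=\delta$.

Each update is confined to the $3^d$ boxes around $B_t$. As observed in [MHDY17], this has the following consequence.

> **(3.1)** During level $\ell$, the matrices $S$ and $A$ agree between boxes of level $\ell$ at distance at least $3$. At the start of level $\ell$, they agree between such boxes at distance at least $2$.

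Let $f$ be the set of active indices in $\operatorname{far}(B_t)$. By (3.1), (2.1) and (H3),
$$
\|S_{t-1}(f,\beta)R_t\|\le(N^2+\Lambda N^2+2N^2)\,\varepsilon^{(t)}\le\Lambda^2\varepsilon^{(t)}. \tag{3.2}
$$

Put $J_0:=\mathrm{Id}$. Obtain $J_t\in\mathbb R^{\mathcal A_t\times I}$ from $J_{t-1}$ by replacing the rows $J_{t-1}(\beta,:)$ with $(\mathrm{Id}\ \ T)J_{t-1}(\beta,:)$. Then:

- $J_t$ is block diagonal with respect to the boxes of the current level;
- $J_t$ is the identity on vectors supported in $\mathcal A_t$;
- $\|J_t\|\le(2N^2)^L\le\Lambda$.

For $v\in\mathbb R^I$, put $y:=J_{t-1}v$ and $y':=J_tv$, so that $y=y'+R_ty_\rho$. Define
$$g_t(v):=y_\rho+D_t^{-1}R_t^\top S_{t-1}(\beta,\nu)y'_\nu .$$
Completing the square gives
$$
y^\top S_{t-1}y=g_t^\top D_tg_t+y'^\top S_ty'+2y_\rho^\top R_t^\top S_{t-1}(\beta,f)y_f .
$$
Define the symmetric matrix $A_t$ by
$$
v^\top A_tv:=\sum_{\tau\le t}g_\tau(v)^\top D_\tau g_\tau(v)+(J_tv)^\top S_t(J_tv). \tag{3.3}
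$$
Summing over the steps and using (3.2), we obtain
$$
\|A-A_t\|\le\Lambda^5\varepsilon^{(t)}\le\Lambda^{-2}. \tag{3.4}
$$
Thus $A_t$ is positive definite. The map $v\mapsto(g_1(v),\dots,g_t(v),J_tv)$ is a product of the unit triangular transformations computed by the algorithm. So $A_t$ is congruent to $\operatorname{diag}(D_1,\dots,D_t,S_t)$, and
$$
S_t^{-1}=J_tA_t^{-1}J_t^\top,\qquad \|S_t\|\le2\Lambda,\qquad\|S_t^{-1}\|\le2\Lambda^3. \tag{3.5}
$$
In particular, the next pivot is positive definite, which justifies the argument inductively. After the last step, (3.3) is the factorization of $\widetilde A:=A_t$.

### 3.2 The cost

Level $\ell$ has at most $Nm^{-d\ell}$ nonempty boxes, each with at most $m^dk_{\ell-1}$ active indices. By (3.1), only blocks between boxes at distance at most $2$ have to be stored. A step therefore takes $O((k_{\ell-1}+r)^3)$ operations and $O((k_{\ell-1}+r)^2)$ memory. The final Cholesky factorization is the case $\ell=L$. This proves Proposition 2.3.

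Corollary 2.7(1) follows by inserting Theorem 2.4. For (2), iterating (2.2) gives $k_\ell\le C\bar r\,m^{(d-2+\gamma)\ell}$. The sums in Proposition 2.3 are then geometric, with ratio $m^{2d-6+3\gamma}$ for the operations and $m^{d-4+2\gamma}$ for the memory. For $d=3$, use $m^{3\gamma L}\le N^\gamma$. ∎

## 4 Proof of Theorem 2.4

Gates are processed first on their level and are mutually non-adjacent. By (3.1), the block $S(o,\beta)$ of a gate is therefore a submatrix of $A$, and (H2) gives
$$
k(b)\le2r\qquad\text{for every gate }b. \tag{4.1}
$$

Now fix a box $B$ of level $\ell$ in stage $j+1$. Put $\varepsilon_0:=\delta$, and let $t$ be the number of steps in the first $j$ stages. The other steps of stage $j+1$ belong to boxes that are not adjacent to $B$. They only delete rows from the block column of $B$. Hence
$$
k(B)\le r+\operatorname{rk}_{\varepsilon_{j+1}}S_t(\operatorname{far}(B)\cap\mathcal A_t,\ B\cap\mathcal A_t). \tag{4.2}
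$$
We first show that this block depends only on steps near $B$. We then describe the region covered by those steps and cut it along a square around $B$.

### 4.1 Localization

As in [SSO21], we view elimination as orthogonal projection in the energy norm $\|\cdot\|_A$. Let $W_\tau\subseteq\mathbb R^I$ be the range of $R_\tau$. The map $J_\sigma$ vanishes on $W_\tau$ for $\tau\le\sigma$ and is the identity on $W_\tau$ for $\tau>\sigma$. By a dimension count,
$$W_1\oplus\dots\oplus W_\sigma=\ker J_\sigma .$$
Let $\Pi_\sigma$ be the $A$-orthogonal projection onto this space. Then
$$A(\mathrm{Id}-\Pi_\sigma)=J_\sigma^\top(J_\sigma A^{-1}J_\sigma^\top)^{-1}J_\sigma .$$
By (3.4), $A_\sigma$ lies between $(1\pm\Lambda^6\varepsilon^{(\sigma)})A$. Together with (3.5), this gives
$$
\|A(\mathrm{Id}-\Pi_\sigma)-J_\sigma^\top S_\sigma J_\sigma\|\le\Lambda^7\varepsilon^{(\sigma)}. \tag{4.3}
$$

**Lemma 4.1.** Let $\mathcal C\subseteq\{1,\dots,t\}$. Suppose that for each $\sigma\le t$ with $\sigma\notin\mathcal C$, the set $\operatorname{far}(B_\sigma)$ contains $B$ and all $B_\tau$ with $\tau\in\mathcal C$ and $\tau>\sigma$. Let $\Pi_{\mathcal C}$ be the $A$-orthogonal projection onto $V_{\mathcal C}:=\bigoplus_{\tau\in\mathcal C}W_\tau$. Then
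$$
\|(\Pi_t-\Pi_{\mathcal C})v\|\le\Lambda^c\varepsilon_j\|v\|\qquad\text{for all }v\in\mathbb R^B .
$$

*Proof.* The spaces $Q_\sigma:=(\mathrm{Id}-\Pi_{\sigma-1})W_\sigma$, $\sigma\le t$, are mutually $A$-orthogonal and span $\ker J_t$. Moreover, $\dim Q_\sigma=\dim W_\sigma$.

Let $u$ be supported in $\operatorname{far}(B_\sigma)$, and let $\widehat w=(\mathrm{Id}-\Pi_{\sigma-1})w$ with $w\in W_\sigma$. Then $J_{\sigma-1}u$ is also supported in $\operatorname{far}(B_\sigma)$, and $w=J_{\sigma-1}\widehat w$. So (4.3) and (3.2) give
$$|u^\top A\widehat w|\le\Lambda^c\varepsilon_j\|u\|\|\widehat w\| .$$
Hence the $A$-orthogonal projection of $u$ onto $Q_\sigma$ has norm at most $\Lambda^c\varepsilon_j\|u\|$.

Let $\sigma\notin\mathcal C$. The last estimate applies to $u=v\in\mathbb R^B$. For $w\in V_{\mathcal C}$, it applies to $u=J_\sigma w$, which is the sum of the components of $w$ with $\tau>\sigma$. The remainder $w-J_\sigma w$ lies in $\ker J_{\sigma-1}$ and is $A$-orthogonal to $Q_\sigma$.

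Summing over $\sigma\notin\mathcal C$, the projection onto $\bigoplus_{\sigma\notin\mathcal C}Q_\sigma$ has norm at most $\Lambda^c\varepsilon_j$ on $\mathbb R^B$ and on $V_{\mathcal C}$. Thus each unit vector of $V_{\mathcal C}$ is within $\Lambda^c\varepsilon_j$ of $Q_{\mathcal C}:=\bigoplus_{\sigma\in\mathcal C}Q_\sigma$. These two spaces have the same dimension, so their $A$-orthogonal projections differ by at most $\Lambda^c\varepsilon_j$. The projection of $v$ onto $Q_{\mathcal C}$ differs from $\Pi_tv$ by at most $\Lambda^c\varepsilon_j\|v\|$, and the claim follows. ∎

### 4.2 The region of influence

Let $\Omega_\ell$ be the union of $B$ and all boxes that can be reached from $B$ by a chain of adjacent boxes of decreasing class. It consists of at most $25^2$ boxes.

For $i=\ell-1,\dots,1$, obtain $\Omega_i$ from $\Omega_{i+1}$ by adding all corner and rim boxes of level $i$ that belong to a vertex or an edge of a level-$(i+1)$ box in $\Omega_{i+1}$. Put $\Omega:=\Omega_1$.

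**Lemma 4.2.**

1. For $i<\ell$, the set $\Omega_i$ contains every box of level $i$ that touches $\Omega_{i+1}$.
2. Together with a box of level $i$, the set $\Omega_i$ contains all adjacent boxes of lower class.
3. Every point of $\Omega$ is within distance $2h_i/(m-1)$ of $\Omega_i$.

*Proof.* (1) A box outside $\Omega_{i+1}$ that touches it is a rim or corner box. Apart from its parent, a rim box touches only the level-$(i+1)$ box across its edge. A corner box touches only level-$(i+1)$ boxes that have its vertex.

(2) For $i=\ell$ this is the definition. For boxes inside $\Omega_{i+1}$ it follows from (1). It remains to consider the added boxes. The neighbours of a rim box are inner boxes, which have higher class, or belong to the same edge or to one of its endpoints. The neighbours of a corner box have both depths at most $2$, so none is a gate. Those of lower class are therefore corner boxes of the same vertex.

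(3) Each $\Omega_{i-1}$ is within distance $2h_{i-1}$ of $\Omega_i$, and $h_1+\dots+h_{i-1}<h_i/(m-1)$. ∎

Let $\mathcal C$ consist of the steps for all boxes of level $i$ in $\Omega_i$, for $1\le i\le\ell$, except $B$ itself. By Lemma 4.2(1) and (2), it satisfies the hypothesis of Lemma 4.1.

If a box occurs in $\mathcal C$, so do all its nonempty descendants of level at least $1$. Call a box of $\mathcal C$ *maximal* if no larger box of $\mathcal C$ contains it. Then
$$
V_{\mathcal C}=\bigoplus_{b\text{ maximal}}V_b,\qquad V_b:=\bigoplus_{\tau:\,B_\tau\subseteq b}W_\tau\subseteq\mathbb R^b,\qquad \dim\mathbb R^b-\dim V_b=k(b). \tag{4.4}
$$

### 4.3 The cut

Write $B=h_\ell(z+[0,1)^2)$ and $\vartheta:=q/(m-1)$. Define
$$
\Delta:=h_\ell\big(z+(\vartheta-1,\vartheta+1)^2\big),\qquad\Sigma:=\partial\Delta .
$$
The open square $\Delta$ contains $B$ and is disjoint from $\operatorname{far}(B)$.

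Let $a$ be one of the four lines through the sides of $\Delta$, say a vertical one. Let $K_i$ be the column of level-$i$ boxes that contains $a$. Since $m\vartheta=q+\vartheta$, the column $K_i$ has position $q$ in $K_{i+1}$, and $a$ has relative position $\vartheta$ in every $K_i$. In particular,
$$
\operatorname{dist}(a,\partial K_i)\ge3h_i/(m-1). \tag{4.5}
$$

Boxes in $K_i$ have horizontal depth at least $3$. Thus the boxes of $K_i$ that lie in $\Omega_i\setminus\Omega_{i+1}$ are the rim boxes at position $q$ on the outer side of the horizontal edges in $\partial\Omega_{i+1}\cap K_{i+1}$. By Lemma 4.2(2), the level-$(i+1)$ box on the outer side of such an edge has the higher class. *These boxes are therefore gates.*

Consequently, $\Omega_i\cap a$ arises from $\Omega_{i+1}\cap a$ by prolonging each component at both ends through one gate, that is, by the length $h_i$. The total prolongation after level $i$ is less than $h_i/(m-1)$ at each end, so components never merge.

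We now introduce three objects.

- $\mathcal X$ consists of these gates, for all four lines, and of the level-$\ell$ boxes in $\Omega_\ell$ other than $B$. Its union is $U$.
- $\mathcal P$ is the set of endpoints of the components of $\Omega\cap a$, for all four lines.
- $\varrho(x):=\min\{h_\ell,\operatorname{dist}(x,\mathcal P)\}$, which is a $1$-Lipschitz function.

The set $\mathcal X$ contains at most $C\ell$ gates of levels below $\ell$, and $\#\mathcal P\le C$. Every nonempty box of $\mathcal X$ is maximal, and every maximal box that meets $\Sigma$ belongs to $\mathcal X$. Put $\theta:=1/(2m^2)$.

**Lemma 4.3.** Let $x\in\Sigma$ with $\varrho(x)\ge2h_1$. Then the open ball of radius $\theta\varrho(x)$ about $x$ is contained in $U$ or disjoint from $\Omega$.

*Proof.* Let $x\in a$. Choose $i\in\{1,\dots,\ell-1\}$ with $2h_i\le\varrho(x)<2h_{i+1}$. Then $\theta\varrho(x)<h_i/m$. The points of $a$ at distance less than $2h_i$ from $x$ lie either all in $\Omega$ or all outside $\Omega$.

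In the first case, the points of $a$ within distance $h_i$ of $x$ lie in $\Omega_i$. By (4.5), the ball lies in $K_i\cap\Omega_i\subseteq U$.

In the second case, (4.5) shows that the open ball of radius $3h_i/(m-1)$ about $x$ lies in $K_i$ and misses $\Omega_i$. By Lemma 4.2(3), the open ball of radius $h_i/(m-1)$ misses $\Omega$. ∎

The next lemma uses the usual graded subdivision for bounding the ranks of touching blocks; compare [HG12, Section 4]. In the rest of this section, $\operatorname{rk}$ means $\operatorname{rk}_{\Lambda^c\delta}$.

**Lemma 4.4.** Let $X\subseteq\Delta$ and $Y\subseteq\mathbb R^2$ satisfy $|x-y|\ge\theta\varrho(x)/4$ for all $x\in X$ and $y\in Y$. Then
$$
\operatorname{rk}A(X,Y)+\operatorname{rk}A^{-1}(X,Y)\le C(r\ell+n_0).
$$

*Proof.* For $x\in X$ with $\theta\varrho(x)\ge8h_0$, let $i$ be maximal with $8h_i\le\theta\varrho(x)$. Select the level-$i$ box $b$ that contains $x$. Then $i<\ell$ and $Y\subseteq\operatorname{far}(b)$.

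By the maximality of $i$, either $\operatorname{dist}(x,\mathcal P)\le Ch_i$ or $h_\ell\le Ch_i$. Since $\#\mathcal P\le C$ and $\Delta$ has side $2h_\ell$, at most $C$ boxes are selected on each level. For the same reason, the remaining points of $X$ lie in at most $C$ leaves. Apply (H2) to each selected box. ∎

### 4.4 The far-field block

Let $Z\in\mathbb R^{I\times B}$ be the matrix of $v\mapsto v-\Pi_{\mathcal C}v$. Then $\|Z\|\le\Lambda$, and the rows of $Z$ vanish outside $\Omega$. The columns of $AZ$ are orthogonal to $V_b$ for every maximal box $b$. Let $G$ consist of the rows of $AZ$ in $U$, extended by zero. By (4.4),
$$
\operatorname{rank}G\le\kappa:=\sum_{b\in\mathcal X}k(b),
$$
where empty boxes contribute $0$.

*Step 1: the rows of $Z$ near the cut.* Put
$$
\Gamma:=\{x\in\Delta:\operatorname{dist}(x,\Sigma)\le\theta\varrho(x)/4\},\qquad \Gamma':=\{x\in\Gamma\cap\Omega:\varrho(x)\ge4h_1\}.
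$$
At most $Cn_0$ rows of $Z$ in $\Gamma\setminus\Gamma'$ are nonzero.

For $x\in\Gamma'$, a nearest point $y\in\Sigma$ satisfies $\varrho(y)\ge\frac34\varrho(x)$. The ball of Lemma 4.3 about $y$ therefore contains the open ball of radius $\theta\varrho(x)/2$ about $x$. Since $x\in\Omega$, this ball lies in $U$. So Lemma 4.4 applies to the last term of
$$
Z(\Gamma',:)=A^{-1}(\Gamma',:)\,G+A^{-1}(\Gamma',U^c)\,(AZ)(U^c,:).
$$
We obtain $\operatorname{rk}Z(\Gamma,:)\le\kappa+C(r\ell+n_0)$.

*Step 2: the action of the inside on the outside.* Put $E:=\mathbb R^2\setminus\Delta$ and
$$
Y:=A(E,\Delta)Z(\Delta,:)=A(E,\Gamma)Z(\Gamma,:)+A(E,\Delta\setminus\Gamma)Z(\Delta\setminus\Gamma,:).
$$
Step 1 bounds the rank of the first term, and Lemma 4.4 that of the second. Hence $\operatorname{rk}Y\le\kappa+C(r\ell+n_0)$.

*Step 3: the outside.* Let $\mathcal V\subseteq\mathbb R^E$ be the sum of the spaces $\mathbb R^{b\cap E}$ for $b\in\mathcal X$ and the spaces $V_b$ for the other maximal boxes $b\subseteq E$. A maximal box that is not in $\mathcal X$ lies entirely in $\Delta$ or entirely in $E$. Hence the columns of $Z(E,:)$ lie in $\mathcal V$.

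For $u\in\mathcal V$ we have $u^\top AZ=u^\top G$, that is,
$$
u^\top A(E,E)Z(E,:)=u^\top\big(G(E,:)-Y\big).
$$
Let the columns of $\Phi$ be an orthonormal basis of $\mathcal V$, and put $H:=\Phi(\Phi^\top A(E,E)\Phi)^{-1}\Phi^\top$. Then $\|H\|\le\Lambda$ and $Z(E,:)=H(G(E,:)-Y)$. Therefore
$$
(AZ)(E,:)=Y+A(E,E)H\big(G(E,:)-Y\big),\qquad \operatorname{rk}(AZ)(E,:)\le2\kappa+C(r\ell+n_0).
$$

*Step 4: conclusion.* We have $\operatorname{far}(B)\subseteq E$. By (4.3) and Lemma 4.1, the block in (4.2) is within $\Lambda^c\varepsilon_j$ of a submatrix of $(AZ)(E,:)$. None of the exponents $c$ above depends on $c_0$. We can thus fix $c_0$ so large that the total error is at most $\varepsilon_{j+1}=\Lambda^{c_0}\varepsilon_j$. This proves (1.1).

By (4.1), the gates of lower levels contribute at most $Cr\ell$ to $\kappa$. The other boxes of $\mathcal X$ have level $\ell$ and lower class than $B$, and there are at most $25^2$ of them. Induction over the thirteen classes gives $k(B)\le C(r\ell+n_0)$. ∎

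## 5 Proof of Theorem 2.5

In this section, $C$ depends only on $d$, and $\operatorname{rk}$ means $\operatorname{rk}_{\Lambda^c\varepsilon^2}$. A matrix is *moderate* if its norm is at most $\Lambda^c$.

Let $S=S_t$ be the matrix at the end of level $\ell$, with $S=A$ if $\ell=0$. We call the boxes of level $\ell$ *cells* and reserve the word box for level $\ell+1$. As row or column sets of $S$ and its successors, sets stand for their indices in $\mathcal A_t$. Each cell has at most $k:=k_\ell$ such indices.

### 5.1 The far field of $S$ and $S^{-1}$

**Lemma 5.1.** For a cell $b$, let $\mathcal N_i$ be the union of the cells at distance at most $i$ from $b$. Then
$$
\operatorname{rk}_\delta S(b,\mathcal N_2^c)\le r,\qquad\operatorname{rk}S^{-1}(b,\mathcal N_4^c)\le2\cdot7^dr .
$$

*Proof.* The first bound follows from (3.1) and (H2).

For the second, note that $g_\tau(v)$ depends only on the entries of $v$ in $B_\tau$ and its neighbours. By (3.3) and (3.1), $A_t$ therefore agrees with $J_t^\top A(\mathcal A_t,\mathcal A_t)J_t$ between cells at distance at least $3$. Since $J_t$ is block diagonal, $\operatorname{rk}A_t(b,\mathcal N_2^c)\le r$ for every cell $b$.

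We use the Newton–Schulz identity
$$
A_t^{-1}=2A^{-1}-A^{-1}A_tA^{-1}+A^{-1}(A-A_t)A_t^{-1}(A-A_t)A^{-1}.
$$
By (3.4), the last term has norm at most $\Lambda^c\varepsilon^2$. Split the block $(b,\mathcal N_4^c)$ of $A^{-1}A_tA^{-1}$ at its two intermediate indices. This gives three terms, which contain the factors
$$
A^{-1}(b,\mathcal N_1^c),\qquad A_t(\mathcal N_1,\mathcal N_3^c),\qquad A^{-1}(\mathcal N_3,\mathcal N_4^c),
$$
respectively. Their ranks are at most $r$, $3^dr$ and $7^dr$. Hence $\operatorname{rk}A_t^{-1}(b,\mathcal N_4^c)\le(2+3^d+7^d)r$, and (3.5) finishes the proof. ∎

### 5.2 Fill-in near one face

During level $\ell+1$, let $G$ be the current matrix, with deleted rows and columns set to zero. The step for a box $B'$ subtracts $\chi GHG\chi$ and then sets some rows and columns in $B'$ to zero. Here $\chi$ is the coordinate projection onto $B'$ and its neighbours, and $H:=RD^{-1}R^\top$ is supported in $B'\times B'$. By (3.5), $G$ and $H$ are moderate.

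Let $X$ be a subset of a box $B$, and let $O$ be a union of boxes other than $B$. Consider consecutive steps, all for boxes in $O$, that turn $G$ into $G'$ while $B$ is still unprocessed. Then
$$
G'(X,O)=G(X,O)W,\qquad G'(X,O^c)=G(X,O^c)+G(X,O)W' \tag{5.1}
$$
with moderate $W$ and $W'$. Indeed, a step for a box $B''$ subtracts $G(X,B'')HG\chi$ from the rows $X$ if $B''$ is adjacent to $B$. This happens fewer than $3^d$ times. The only other change to these rows is that columns in $O$ are set to zero.

**Lemma 5.2.** Let the boxes $B$ and $B'$ share a face, and let $O$ be the union of all other boxes. For a cell $b\subseteq B\cup B'$, let $\varphi(b)$ be its distance to the nearest cell in $O$. Let $X$ be the union of the cells of $B$ with $\varphi\ge9$. When $B$ is about to be processed,
$$
\operatorname{rk}G(X,O)\le16(d-1)m^{d-2}k+Cm^dr .
$$

*Proof.* Let $K$ be the union of the cells of $B'$ with $\varphi\ge3$. By Lemma 5.1,
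$$
\operatorname{rk}_{\Lambda\delta}S(X,O)\le m^dr,\qquad \operatorname{rk}_{\Lambda\delta}S(K,O)\le m^dr. \tag{5.2}
$$
If $B'$ is not processed before $B$, the claim follows from (5.1) and (5.2). Otherwise, by (5.1), it suffices to prove the bound immediately after the step for $B'$.

From now on, let $G$ be the matrix immediately before that step, and put $Y:=HG(B',O)\chi$. The step replaces $G(X,O)$ with $G(X,O)-G(X,B')Y$. By (5.1) and (5.2), it remains to bound the rank of $S(X,B')Y$.

*Step 1: the equation for $Y$.* By the definition of $H$,
$$
R^\top\big(G(B',B')Y-G(B',O)\chi\big)=0 .
$$
The kernel of $R^\top$ is the range of $(\mathrm{Id}\ \ T)^\top$. So the matrix in brackets equals $(\mathrm{Id}\ \ T)^\top W_0$, where $W_0$ consists of its skeleton rows and is moderate. By (2.1), this is $M^\top F^\top W_0$.

The rows $K$ of $M^\top$ consist of $G(K,o)$, with $o\subseteq O$, and of $r$ proxy columns. Applying (5.1) to $K$ gives
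$$
S(K,B')Y=S(K,O)W_1+P_{B'}(:,K)^\top W_2,\qquad\|W_1\|\le\Lambda^c/\varepsilon .
$$
Put $V:=S(:,B')Y$. Since $\delta\le\varepsilon^3$, (5.2) yields $\operatorname{rk}V(K,:)\le(m^d+1)r$.

*Step 2: the interior of $B'$.* Let $K^\circ$ consist of the cells of $B'$ that have $\varphi\ge7$ and distance at least $5$ from $B$. Every cell within distance $4$ of $K^\circ$ lies in $K$. Since $Y=S^{-1}V$,
$$
Y(K^\circ,:)=S^{-1}(K^\circ,K)V(K,:)+S^{-1}(K^\circ,K^c)V(K^c,:).
$$
Step 1 and Lemma 5.1 give $\operatorname{rk}Y(K^\circ,:)\le Cm^dr$.

*Step 3: a separator.* Split $B'$ into the sets $K_-$, $\Gamma$ and $K_+$ of cells with $\varphi\le6$, $\varphi\in\{7,8\}$ and $\varphi\ge9$, respectively. The cells of $\Gamma\setminus K^\circ$ lie in the four layers next to $B$. In each layer, each of the two values of $\varphi$ occurs at most $2(d-1)m^{d-2}$ times. Hence
$$
\operatorname{rk}Y(\Gamma,:)\le16(d-1)m^{d-2}k+Cm^dr .
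$$
The rows $K_+$ of the definition of $V$ give
$$
Y(K_+,:)=S(K_+,K_+)^{-1}\big[V(K_+,:)-S(K_+,\Gamma)Y(\Gamma,:)-S(K_+,K_-)Y(K_-,:)\big],
$$
and the inverse is moderate by (3.5). Substituting this into $S(X,B')Y$, we find moderate $W_3$ and $W_4$ with
$$
S(X,B')Y=W_3Y(\Gamma,:)+W_4\big[V(K_+,:)-S(K_+,K_-)Y(K_-,:)\big]+S(X,K_-)Y(K_-,:).
$$
Both $K_+$ and $X$ have distance at least $3$ from $K_-$, and $K_+\subseteq K$. By Lemma 5.1 and Step 1, all terms except the first have rank at most $Cm^dr$. ∎

### 5.3 Conclusion

Apply Lemma 5.2 to each of the $2d$ faces of $B$. In each case $\operatorname{far}(B)\subseteq O$.

A cell of $B$ that lies in none of the $2d$ sets $X$ is within the outermost eight layers of two different faces. Since $m\ge16$, these faces are not opposite. There are $2d(d-1)$ such pairs of faces, and hence at most $128\,d(d-1)m^{d-2}$ such cells. Including the $r$ proxy rows, we obtain
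$$
\operatorname{rk}M\le\big(128\,d(d-1)+32\,d(d-1)\big)m^{d-2}k+Cm^dr .
$$
The exponent $c$ does not depend on the level or on the order. For $c_0\ge\max\{c,7\}$ we have $\Lambda^c\varepsilon^2\le\varepsilon$, and (2.2) follows. ∎

## 6 Examples

We consider two Galerkin matrices on quasi-uniform, shape-regular meshes. After scaling, all points $x_i$ lie in $[0,1)^d$.

- **(a) The Laplace single-layer operator** on the boundary of a Lipschitz polyhedron in $\mathbb R^3$, with piecewise constants. Choose coordinates in which no face is parallel to the third axis. Let $x_i\in\mathbb R^2$ be the projection of the centroid of the $i$-th element, so that $d=2$.
- **(b) The integral fractional Laplacian** $(-\Delta)^\alpha$, $0<\alpha<1$, on a Lipschitz polytope in $\mathbb R^d$, $d\in\{2,3\}$, with continuous piecewise linears. Here $x_i$ is the $i$-th interior node.

Call two index sets *$\eta$-admissible* if the supports of their basis functions lie in two cubes whose diameters are at most $\eta$ times their distance. We use the following published bounds, for fixed $\eta$ and every $p\in\mathbb N$.

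- In case (a), each $\eta$-admissible block of $A^{-1}$ is within $CN^{5/2}2^{-p}$ of a matrix of rank at most $Cp^4$ [FMP16, Theorem 2.4].
- In case (b), each such block is within $CN^{(d+1)/d}2^{-p}$ of a matrix of rank at most $Cp^{d+2}$ [KM19, Theorem 2.2].

In this section, constants also depend on the domain, the mesh family and $\alpha$, and $N$ is sufficiently large.

**Corollary 6.1.** Let $0<\varepsilon_*<1$ and $\lambda:=\log(N/\varepsilon_*)$. With suitable tolerances, Algorithm 2.2 computes a factorization of a matrix $\widetilde A$ with $\|\mathrm{Id}-\widetilde A^{-1}A\|\le\varepsilon_*$, at the following cost in operations and entry evaluations:

1. $O(N\lambda^C)$ in case (a) and in case (b) with $d=2$, for $m=8$ and the gate order;
2. $O(N^{1+\gamma}\lambda^C)$ in case (b) with $d=3$, for any $0<\gamma<1/2$, any fixed $m\ge960^{1/\gamma}$ and any order.

The memory and the cost of a solve are $O(N\lambda^C)$ in both cases.

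*Proof.* Choose $L$ maximal such that $m^{dL}\le N$ and $h_0$ is at least ten times the diameter of every support. Then $n_0\le C$. The norms of $A$ and $A^{-1}$ are polynomial in $N$, so (H1) holds with $\Lambda=N^{CL}$.

The nonempty part of $\operatorname{far}(B)$ is covered by $O(L)$ boxes, each of which is at distance $2$ or more from $B$ or from the ancestor of $B$ on its own level. In case (b), each of these boxes forms an $\eta$-admissible pair with $B$, for a fixed $\eta$. In case (a), the part of the surface above a box is covered by $O(1)$ cubes standing over that box, because no face is vertical. Each pair of boxes thus splits into $O(1)$ admissible pairs. The cited bounds give (H2) for $A^{-1}$ with $r\le C\log^C(N/\delta)$.

For disjoint supports, the entries of $A$ are integrals of a kernel $\text{const}\cdot|x-y|_2^{-\mu}$ with $\mu>0$. Tensor Chebyshev interpolation of degree $p$ on the slightly enlarged cubes over $B$ converges exponentially for such kernels [Hac15, Chapter 4]. It gives
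$$
\|A(\operatorname{far}(B),B)-K_BP_B\|\le N^Ce^{-p/C},
$$
where $P_B$ has $O(p^3)$ rows, consisting of the moments of the basis functions against the Lagrange polynomials. Take $p\simeq\log(N/\delta)$. We may assume $p\le N$, since otherwise $r=N$ and $P_B=\mathrm{Id}$ will do. Then $\|K_B\|,\|P_B\|\le N^C\le\Lambda$. This proves (H3) and (H2) for $A$.

For (1), take $\delta:=\varepsilon_*\Lambda^{-7-13c_0L}$. For (2), take $\varepsilon:=\varepsilon_*\Lambda^{-c_0}$ and $\delta:=\varepsilon^3$. In both cases $\log(1/\delta)\le C\lambda^3$, and hence $r\le C\lambda^C$. Proposition 2.3 gives $\|A-\widetilde A\|\le\varepsilon_*\Lambda^{-2}$, which implies the error bound. Corollary 2.7 gives the cost. ∎

## References

[AD14] S. Ambikasaran and E. Darve, *The inverse fast multipole method*, arXiv:1407.1572.

[Beb07] M. Bebendorf, *Why finite element discretizations can be factored by triangular hierarchical matrices*, SIAM J. Numer. Anal. 45 (2007).

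[BH03] M. Bebendorf and W. Hackbusch, *Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients*, Numer. Math. 95 (2003).

[CMZ15] E. Corona, P.-G. Martinsson and D. Zorin, *An $O(N)$ direct solver for integral equations on the plane*, Appl. Comput. Harmon. Anal. 38 (2015).

[CPD17] P. Coulier, H. Pouransari and E. Darve, *The inverse fast multipole method: using a fast approximate direct solver as a preconditioner for dense linear systems*, SIAM J. Sci. Comput. 39 (2017).

[FMP16] M. Faustmann, J. M. Melenk and D. Praetorius, *Existence of $\mathcal H$-matrix approximants to the inverses of BEM matrices: the simple-layer operator*, Math. Comp. 85 (2016); numbering as in arXiv:1311.5028.

[GE96] M. Gu and S. C. Eisenstat, *Efficient algorithms for computing a strong rank-revealing QR factorization*, SIAM J. Sci. Comput. 17 (1996).

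[GKL09] L. Grasedyck, R. Kriemann and S. Le Borne, *Domain decomposition based $\mathcal H$-LU preconditioning*, Numer. Math. 112 (2009).

[Hac15] W. Hackbusch, *Hierarchical Matrices: Algorithms and Analysis*, Springer, 2015.

[HG12] K. L. Ho and L. Greengard, *A fast direct solver for structured linear systems by recursive skeletonization*, SIAM J. Sci. Comput. 34 (2012).

[HY16] K. L. Ho and L. Ying, *Hierarchical interpolative factorization for elliptic operators: integral equations*, Comm. Pure Appl. Math. 69 (2016).

[KM19] M. Karkulik and J. M. Melenk, *$\mathcal H$-matrix approximability of inverses of discretizations of the fractional Laplacian*, Adv. Comput. Math. 45 (2019); numbering as in arXiv:1808.04274.

[LCDL26] T. Liang, C. Chen, J. Demmel and Y. Liu, *Scaling $\mathcal H^2$ factorization to billion-unknown three-dimensional problems*, arXiv:2610.30131.

[MHDY17] V. Minden, K. L. Ho, A. Damle and L. Ying, *A recursive skeletonization factorization based on strong admissibility*, Multiscale Model. Simul. 15 (2017).

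[MO25] P.-G. Martinsson and M. O'Neil, *Fast direct solvers*, arXiv:2511.07773.

[MR05] P.-G. Martinsson and V. Rokhlin, *A fast direct solver for boundary integral equations in two dimensions*, J. Comput. Phys. 205 (2005).

[SGOR23] D. Sushnikova, L. Greengard, M. O'Neil and M. Rachh, *FMM-LU: a fast direct solver for multiscale boundary integral equations in three dimensions*, Multiscale Model. Simul. 21 (2023).

[SO18] D. Sushnikova and I. Oseledets, *"Compress and eliminate" solver for symmetric positive definite sparse matrices*, SIAM J. Sci. Comput. 40 (2018).

[SSO21] F. Schäfer, T. J. Sullivan and H. Owhadi, *Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity*, Multiscale Model. Simul. 19 (2021).

[YM23] A. Yesypenko and P.-G. Martinsson, *Randomized strong recursive skeletonization: simultaneous compression and LU factorization of hierarchical matrices using matrix-vector products*, arXiv:2311.01451.
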